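\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Mbar}{\overline M}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\tg}{\widetilde g}
\newcommand{\hg}{\widehat g}
\newcommand{\olE}{\overline E}
\newcommand{\Rint}{{}^R\!\!\int}
\DeclareMathOperator{\RenV}{RenV}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Ricci Flow and the Limit of the Renormalized Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized Ricci flow of an arbitrary smoothly conformally compact asymptotically hyperbolic metric, with no evenness assumption and in any dimension $n$. The renormalized volume is independent of the boundary representative at some time exactly when $n$ is even and the initial metric is volume renormalizable. For all initial data we find its variation, and show that the boundary coefficients of order less than $n-1$ are attracted exponentially to their Fefferman--Graham values. At a finite singular time the flow remains smooth near infinity. If $n\ge3$ and the flow converges uniformly, at any rate, then the renormalized volume converges to that of the limiting Einstein metric. The compactified metrics then converge, up to diffeomorphism, in $C^{n-2,\alpha}$, but in general not in $C^{n-1}$.
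\end{abstract}

\maketitle

\section{Introduction}

The volume of an asymptotically hyperbolic manifold is infinite, but it has a finite part. For Einstein metrics in even dimensions this finite part is an invariant \cite{Gr}. Bahuaud, Mazzeo and Woolgar \cite{BMW2} proved that the asymptotic conditions responsible for the invariance survive under normalized Ricci flow. Here we remove these conditions, and follow the expansion and the renormalized volume to the end of the flow.

Let $\Mbar$ be a compact connected manifold of dimension $n\ge2$, with interior $M$ and boundary defining function $\rho$. Throughout we put
\[
m=n-1=\dim\del M .
\]
A metric $g$ on $M$ is \emph{asymptotically hyperbolic} (AH) if $\rho^2g$ is a smooth metric on $\Mbar$ and $|\dd\rho|_{\rho^2g}=1$ on $\del M$. Each representative $h_0$ of the conformal infinity $[\rho^2g|_{T\del M}]$ determines a special defining function $x$ and a collar in which \cite{GL}
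\begin{equation}\label{normal}
g=x^{-2}(\dd x^2+h),\qquad h\sim\sum_{k\ge0}h_kx^k,\qquad v:=\Big(\frac{\det h}{\det h_0}\Big)^{1/2}\sim\sum_{k\ge0}v_kx^k .
\end{equation}
The constant term in the expansion of $\Vol_g\{x>\varepsilon\}$ as $\varepsilon\to0$ is denoted $\RenV(g,h_0)$. The renormalized integral $\Rint f\,\dd V_g$ of $f\in C^\infty(\Mbar)$ is defined in the same way, and agrees with the Riesz regularization. Following \cite{BMW2}, for $n$ even we call $g$ \emph{partially even} if $h_k=0$ for all odd $k<m$, and \emph{volume renormalizable} (VR) if also $\tr h_m=0$. Traces and trace-free parts $\mathring h_k$ are taken with respect to $h_0$.

Set $E=\Rc+mg$ and $\sigma=\tr_gE=S+n(n-1)$. The normalized Ricci flow is
\begin{equation}\label{flow}
\del_tg=-2E(g),\qquad g(0)=g^0 .
\end{equation}
For AH data, the solution with bounded curvature is unique \cite{CZ}. On its maximal interval $[0,T_0)$ it remains AH, with $\rho^2g(t)$ smooth in all variables and with fixed conformal infinity \cite{Ba,BaW}. We call it an \emph{AH flow}. We fix $h_0$ and write $h_k(t)$ for the coefficients in the normal form of $g(t)$.

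The main results of \cite{BMW2} are that, for $n$ even, partial evenness and the VR condition pass from $g^0$ to $g(t)$, and that $\frac{\dd}{\dd t}\RenV=-\Rint\sigma\,\dd V$ along VR flows. Our first two theorems contain these statements. For $n\ge3$, let $h_k^*$ ($k\le m$) be the Fefferman--Graham coefficients of $h_0$, with $h_m^*$ pure trace, and let $B$ be the coefficient of $x^m\log x$ in that expansion; see Section~\ref{s2}.

\begin{Theorem}\label{A}
Let $g(t)$ be any AH flow.
\begin{enumerate}
\item[(a)] Let $k$ be odd, and suppose that the odd coefficients of order less than $k$ vanish at $t=0$. Then they vanish for all $t$, and
\[
\mathring h_k(t)=e^{k(k-m)t}\,\mathring h_k(0),\qquad \tr h_k(t)=e^{(k(k-m)-2m)t}\tr h_k(0).
\]
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $\RenV(g(t),h_0)$ is independent of $h_0$ for some $t$;
\item[(ii)] it is independent of $h_0$ for every $t$;
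\item[(iii)] $n$ is even and $g^0$ is VR;
\item[(iv)] $n$ is even and every $g(t)$ is VR.
\end{enumerate}
\item[(c)] Each $h_k(t)$ is a finite sum of terms $t^je^{\mu t}$ with smooth tensor coefficients, and so is defined for all real $t$. If $n\ge3$, there is a trace-free tensor $\mathcal T$ such that, in $C^\infty(\del M)$ as $t\to\infty$,
\begin{align*}
h_k(t)&=h_k^*+O\big(te^{-(n-2)t}\big)\qquad(k<m),\\
h_m(t)&=h_m^*+\mathcal T-mtB+O\big(te^{-(n-2)t}\big).
\end{align*}
\end{enumerate}
\end{Theorem}

The exponent $n-2$ is attained by $\mathring h_1$. For $n$ even, (c) says that the VR conditions attract the expansion of every AH metric. For $n$ odd, the term $B\log x$ of the Einstein expansion appears along the flow as $-mtB$.

\begin{Theorem}\label{B}
Along any AH flow,
\begin{equation}\label{var}
\frac{\dd}{\dd t}\RenV(g(t),h_0)=-\Rint_M\sigma\,\dd V_{g(t)}-\int_{\del M}\{av\}_m\,\dd V_{h_0},
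\end{equation}
where $\{\cdot\}_m$ denotes the coefficient of $x^m$, and
\begin{equation}\label{a}
a=(2-x\del_x)\log v-\frac14\int_0^x|\del_xh(\xi)|_{h(\xi)}^2\,\xi\,\dd\xi .
\end{equation}
The boundary term vanishes for VR flows.
\end{Theorem}

These two theorems depend only on Taylor series at the boundary. Our main result concerns $t\to T_0$, and it requires estimates on the remainders.

\begin{Definition}\label{conv}
An AH flow \emph{converges} if $T_0=\infty$ and there are a continuous metric $g_\infty$ on $M$ and a smooth family of diffeomorphisms $\psi_t$ of $M$ such that
\[
\sup_M|\psi_t^*g(t)-g_\infty|_{g_\infty}\to0,\qquad \sup_M|\del_t\psi_t|_{g(t)}\to0 .
\]
\end{Definition}

The basic case is $\psi_t=\mathrm{id}$. We assume no rate, weight, derivative bound or stability of the limit.

\begin{Theorem}\label{C}
Let $g(t)$ be any AH flow and $h_0$ any representative.
\begin{enumerate}
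\item[(a)] If $T_0<\infty$, then near $\del M$ the metric $\rho^2g(t)$ extends smoothly to $t=T_0$, and $\RenV(g(t),h_0)$ has a finite limit as $t\to T_0$.
\item[(b)] Suppose that $n\ge3$ and the flow converges. Then there are diffeomorphisms $\phi_t$ of $\Mbar$ fixing $\del M$ pointwise, and an Einstein metric $g_+$ isometric to $g_\infty$, such that $\rho^2(\phi_t)_*g(t)\to\rho^2g_+$ in $C^{n-2,\alpha}(\Mbar)$ for every $\alpha<1$. Moreover,
\[
\lim_{t\to\infty}\RenV(g(t),h_0)=\RenV(g_+,h_0).
\]
\item[(c)] For each $n\ge4$ there is a convergent flow, VR if $n$ is even, for which no choice of $\phi_t$ gives convergence in $C^{n-1}(\Mbar)$.
\end{enumerate}
\end{Theorem}

For $n$ even, $\RenV(g_+,h_0)$ does not depend on $h_0$. Thus a convergent flow which is not VR has no invariant renormalized volume at any finite time, but every choice of $h_0$ gives the same limit. For a convergent VR flow we obtain
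\[
\RenV(g_+)=\RenV(g^0)-\int_0^\infty\Big(\Rint_M\sigma\,\dd V_{g(t)}\Big)\dd t .
\]

The second assertion of (b) does not follow from the first, because $\RenV$ is not continuous in $C^{n-2,\alpha}$. Indeed, if $\chi\ge0$ is a bump function supported in $(1,2)$, the conformal factor $1+\varepsilon^m\chi(x/\varepsilon)$ tends to $1$ in this norm but changes $\RenV$ by a definite amount. We do not know whether convergence on compact sets would suffice in (b).

We now describe the closest earlier work. The paper \cite{BMW1} treats flows with $|E|=O(x^n)$. It asks whether singularities can form at the boundary, and it predicts a jump in the expansion at $t=\infty$ when $n$ is odd. Theorem~\ref{C}(a) answers the question, and Theorem~\ref{A}(c) describes the jump at the level of coefficients. Ordinary differential equations for boundary coefficients appear in \cite{BlW,BMW2}. Decay of low order coefficients and growth of high order ones were seen in a model computation in \cite[Appendix~C]{FLW}. The necessity of the VR condition is mentioned in \cite[Section~2.1]{BMW2} with a reference to \cite{Gr}, but the arguments in those papers concern sufficiency.

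Convergence theorems for the flow are proved in \cite{Bam,BGIM,KY,QSW,SSS}. Qing, Shi and Wu \cite{QSW} obtain a $C^2$ conformally compact limit for $n\ge5$, under pinching and nondegeneracy assumptions. They use weights $x^\gamma$ with $\gamma<\frac m2+(\frac{m^2}4-2)^{1/2}$, whereas we need, and reach, every $\gamma<m$. Hu, Ji and Shi \cite{HJS} prove convergence of a relative volume for small, rapidly decaying perturbations of a strictly stable Einstein metric.

Section~\ref{s2} collects facts about the normal form. Sections~\ref{s3} and~\ref{s4} prove Theorems~\ref{A} and~\ref{B}. Theorem~\ref{C} is proved in Sections~\ref{s5} and~\ref{s6}, using computations on hyperbolic space which are placed in Appendix~\ref{app}.

\section{Expansions of AH metrics}\label{s2}

\subsection{The normal form}
Write $D=x\del_x$ and $\tau=\tr_hDh=2D\log v$. Let $y$ denote the variable in $\del M$, and $\top$ the tangential part of a tensor. For the metric \eqref{normal}, the components of $\olE=x^2E$ are \cite{GH}
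\begin{equation}\label{E}
\begin{aligned}
2\olE_{xx}&=(2-D)\tau-\tfrac12|Dh|_h^2,\\
2\olE_{x\,\cdot}&=x(\Div_hDh-\dd_y\tau),\\
-2\olE^\top&=D(D-m)h-(Dh)h^{-1}(Dh)+\tfrac12\tau Dh-\tau h-2x^2\Rc(h).
\end{aligned}
\end{equation}
For $n\ge3$, the Fefferman--Graham construction \cite{FG,GH} gives a family
\[
h^*=h_0+h_1^*x+\dots+h_m^*x^m+Bx^m\log x
\]
for which $|E|_g=O(x^{m+1}\log x)$. The odd coefficients vanish, and we take $\mathring h_m^*=0$. The tensor $B$ is trace-free. It vanishes unless $n\ge5$ is odd, in which case it is a multiple of the obstruction tensor.

\subsection{Families of normal forms}
Let $g(s)$ be a smooth family of AH metrics with fixed conformal infinity, and $h_0(s)$ a smooth family of representatives. The collar maps $\Phi_s$ giving \eqref{normal} depend smoothly on $s$ and fix $\del M$. We may therefore write
\[
X:=\Phi_s^*\del_s\Phi_s=aD+Y,
\]
where $Y$ is tangent to the level sets of $x$ and vanishes at $x=0$.

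\begin{Lemma}\label{family}
With $\eta=x^2\Phi_s^*\del_sg$,
\begin{gather}
2Da=-\eta_{xx},\qquad h(\del_xY,\cdot)=-\eta_{x\,\cdot}-x\,\dd_ya,\qquad \del_sh=\eta^\top+a(Dh-2h)+\mathcal L_Yh,\label{fam}\\
\frac{\dd}{\dd s}\RenV(g(s),h_0(s))=\frac12\,\Rint_M\tr_g\del_sg\,\dd V_g-\int_{\del M}\{av\}_m\,\dd V_{h_0}.\label{famV}
\end{gather}
\end{Lemma}

\begin{proof}
Put $G=\dd x^2+h$. Differentiating $\Phi_s^*g(s)=x^{-2}G$ gives $\del_sG=\eta+\mathcal L_XG-2aG$. The normal, mixed and tangential components of this identity are \eqref{fam}.

The hypersurface $\Phi_s(\{\varepsilon\}\times\del M)$ has area form $\varepsilon^{-m}v\,\dd V_{h_0}$ and moves inward with normal speed $a$. Differentiate the volume that it encloses, and take the constant term in $\varepsilon$. This gives \eqref{famV}.
\end{proof}

\subsection{Metrics of lower regularity}
To define $\RenV(g_+,h_0)$ we use approximate special defining functions. Suppose that $\rho^2g$ is a continuous metric on $\Mbar$, smooth in $M$. Call a $C^1$ defining function $x$ \emph{adapted} to $(g,h_0)$ if
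\[
x^2g|_{T\del M}=h_0,\qquad |\dd\log x|_g=1+O(x^\kappa)\quad\text{for some }\kappa>m .
\]

\begin{Lemma}\label{adapted}
If $x$ and $x'$ are adapted, then $\Vol_g\{x>\varepsilon\}-\Vol_g\{x'>\varepsilon\}\to0$ as $\varepsilon\to0$.
\end{Lemma}

\begin{proof}
Put $r=-\log x$ and $r'=-\log x'$, so that $r'-r\to0$ at $\del M$. Along an integral curve of $\nabla r/|\nabla r|^2$,
\[
\frac{\dd}{\dd r}(r'-r)\le\frac{|\nabla r'|}{|\nabla r|}-1\le Ce^{-\kappa r}.
\]
Integration to infinity gives $r-r'\le Cx^\kappa$, and by symmetry $|r-r'|\le Cx^\kappa$. The two regions therefore differ by a set of volume $O(\varepsilon^{\kappa-m})$.
\end{proof}

We define $\RenV(g,h_0)$ using any adapted function, whenever the volume expansion exists. For $n\ge4$ this gives the classical renormalized volume of $g_+$. Indeed, by \cite[Theorem~A]{CDLS}, a $C^2$ conformally compact Einstein metric with smooth conformal infinity is put in the form \eqref{normal} by a $C^1$ collar diffeomorphism fixing $\del M$. The family $h$ is then smooth for $n$ even and polyhomogeneous for $n$ odd.

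\section{The expansion along Ricci flow}\label{s3}

Apply Lemma~\ref{family} to an AH flow, with $h_0$ fixed. Then $\eta=-2\olE$ vanishes at $x=0$. Hence so does $a$, by the last equation of \eqref{fam}. Integrating $Da=\olE_{xx}$ with the help of \eqref{E} gives \eqref{a}. The other two equations become
\begin{align}
DY&=x^2h^{-1}\big(\Div_hDh-\dd_y(\tau+a)\big),\qquad Y|_{x=0}=0,\notag\\
\del_th&=D(D-m)h-(Dh)h^{-1}(Dh)+\tfrac12\tau Dh-\tau h-2x^2\Rc(h)+a(Dh-2h)+\mathcal L_Yh.\label{hflow}
\end{align}
This is a closed equation for $h$.

In the coefficients of $x^k$, the tensor $h_k$ contributes $k\tr h_k$ to $\tau$ and $\frac12(2-k)\tr h_k$ to $a$. It contributes nothing to $Y$. Therefore, for $k\ge1$,
\begin{equation}\label{ode}
\del_th_k=k(k-m)h_k-2(\tr h_k)h_0+F_k(h_1,\dots,h_{k-1}),
\end{equation}
where $F_k$ is a polynomial in its arguments and their $h_0$-covariant derivatives, with coefficients independent of $t$. The linear part has eigenvalue $k(k-m)$ on trace-free tensors and $k(k-m)-2m$ on multiples of $h_0$.

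\begin{proof}[Proof of Theorem~\ref{A}(a),(c)]
The right side of \eqref{hflow} commutes with the substitution $x\mapsto-x$. Thus $F_k=0$ when $k$ is odd and its arguments of odd order vanish. Part (a) follows by induction. Induction in \eqref{ode} also shows that each $h_k$ is an exponential polynomial in $t$.

Now let $m\ge2$. For the family $h^*$, the tensor $\olE$ is $o(x^m)$. So are its integrals $a$ and $Y$, and hence so is the right side of \eqref{hflow}. Since $B$ is trace-free, the logarithmic term contributes through order $m$ only by way of $D(D-m)(x^m\log x)=mx^m$. Thus $h_1^*,\dots,h_{m-1}^*$ is a stationary solution of \eqref{ode}, and
\[
F_m(h_1^*,\dots,h^*_{m-1})=2(\tr h_m^*)h_0-mB .
\]

For $k<m$, the difference $h_k-h_k^*$ solves a linear equation with eigenvalues at most $-k(m-k)$. Its source is controlled by the differences of lower order. We have $k(m-k)\ge m-1$, with equality only for $k=1$ and $k=m-1$. By induction the difference is $O(e^{-(m-1)t})$ for $k<m-1$, and $O(te^{-(m-1)t})$ for $k=m-1$. At order $m$ we then have
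\[
\del_th_m=-2\tr(h_m-h_m^*)h_0-mB+O\big(te^{-(m-1)t}\big).
\]
Integrating the trace and the trace-free part separately completes the proof of (c).
\end{proof}

\section{Invariance and variation of the renormalized volume}\label{s4}

\begin{Proposition}\label{iff}
For an AH metric $g$, the number $\RenV(g,h_0)$ is independent of $h_0$ if and only if $n$ is even and $g$ is VR.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{family} with $g$ fixed and $h_0(s)=e^{2s\omega}h_0$. Then $a=-\omega$, and
\begin{gather}
\del_sh=\omega(2h-Dh)+\mathcal L_Yh,\qquad Y=K\,\dd\omega,\qquad K=\int_0^xh(\xi)^{-1}\xi\,\dd\xi,\label{conf}\\
\frac{\dd}{\dd s}\RenV=\int_{\del M}\omega v_m\,\dd V_{h_0(s)}.\notag
\end{gather}
For Einstein metrics these formulas are in \cite{Gr,Gr2}. They show that $\RenV$ is independent of $h_0$ exactly when $v_m\equiv0$ for every representative.

Equation \eqref{conf} also commutes with $x\mapsto-x$. As in Section~\ref{s3}, it preserves the order $k$ of the first nonzero odd coefficient, and it multiplies that coefficient by $e^{(2-k)s\omega}$. So a VR metric is VR for every representative, and then $v_m=\frac12\tr h_m=0$.

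Conversely, suppose that $v_m\equiv0$ for every representative. Fix $y\in\del M$ and coordinates with $h_0(y)=I$. Choose $\omega$ vanishing to second order at $y$, with Hessian an orthogonal projection $\Pi$ of rank $j$. On the line over $y$, equation \eqref{conf} becomes $\del_sh=hK\Pi+\Pi Kh$. Since $\del_xK=xh^{-1}$, this implies
\[
\del_sK=-K\Pi K,\qquad \del_s\log v=\tr(K\Pi).
\]
Hence $v(s)=v\det(I+sK\Pi)$, where $v$ and $K$ on the right are taken at $s=0$. The coefficient of $s^j$ in $v_m(s)=0$ gives
\begin{equation}\label{minor}
\{v\det K_\Pi\}_m=0,
\end{equation}
where $K_\Pi$ is the compression of $K$ to the range of $\Pi$.

Now $K=\frac12x^2I+O(x^3)$. If $m$ were even, the choice $j=m/2$ in \eqref{minor} would give $2^{-j}=0$. So $m$ is odd.

Suppose that $h_k(y)\neq0$ for some odd $k<m$, and take $k$ least. Over $y$, the first odd terms of $v$ and $2x^{-2}K$ are $\frac12(\tr h_k)x^k$ and $-\frac2{k+2}h_kx^k$. With $j=(m-k)/2$, equation \eqref{minor} reads
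\[
(k+2)\tr h_k=4\tr(\Pi h_k)\qquad\text{for every $\Pi$ of rank $j$}.
\]
Because $1\le j<m$, all the eigenvalues of $h_k(y)$ equal one number $c$, and $(k+2)mc=4jc$. But $(k+2)m>2m>4j$, so $c=0$, a contradiction. Thus $g$ is partially even, and finally $\tr h_m=2v_m=0$.
\end{proof}

By Theorem~\ref{A}(a), an AH flow which is VR at one time is VR at all earlier and later times. With Proposition~\ref{iff}, this proves Theorem~\ref{A}(b).

\begin{proof}[Proof of Theorem~\ref{B}]
Formula \eqref{var} is \eqref{famV}, since $\frac12\tr_g\del_tg=-\sigma$ and $a$ is given by \eqref{a}. For a VR metric, neither $\log v$ nor $|Dh|_h^2$ has an odd term of order at most $m$. The same is then true of $av$, so $\{av\}_m=0$.
\end{proof}

The boundary term cannot be omitted in general. For example, when $n=3$ one finds $\{av\}_2=\frac14(\tr h_1)^2-\frac18|h_1|^2$.

\section{The flow at a finite singular time}\label{s5}

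From now on, norms and covariant derivatives of tensors on $M$ are taken with respect to a fixed AH metric. Along \eqref{flow},
\[
\del_tE=\Delta_LE-2mE,\qquad \del_t\sigma=\Delta\sigma+2|E|^2-2m\sigma,
\]
where $\Delta_L$ is the Lichnerowicz Laplacian, with the sign convention $\Delta=\tr\nabla^2$. The maximum principle gives $\sigma\ge-C$ for all $t$.

We use Perelman's pseudolocality theorem \cite[Theorem~10.1]{Pe}, proved for complete flows of bounded curvature in \cite{CTY}. After rescaling to \eqref{flow}, it implies the following.

\smallskip
\noindent(P) There is $\delta(n)>0$, and for each $r\in(0,1]$ there is $\theta(n,r)>0$, with this property. Suppose that on $B_{g(s)}(z,r)$ we have $S\ge-r^{-2}$, and that the isoperimetric inequality holds there with $1-\delta(n)$ times the Euclidean constant. Then $|\Rm|(z,t)\le C(n)/(t-s)$ for $s<t\le s+\theta$, $t<T_0$.
\smallskip

The paper \cite{CTY} applies pseudolocality in a similar way when the curvature tends to zero at infinity.

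\begin{proof}[Proof of Theorem~\ref{C}(a)]
There is $r=r(n)$ such that every AH metric satisfies the hypotheses of (P) outside a compact set. Apply (P) at a time $s>T_0-\theta$. It follows that the curvature is bounded on a fixed collar for all $t<T_0$. By Shi's local estimates \cite{Shi} and integration of \eqref{flow}, on a smaller collar $g(t)$ is uniformly equivalent to $g^0$ and has bounded derivatives of all orders.

Let $x$ be a special defining function for $g^0$. The boundary value of $x^2g(t)$ is constant in $t$. Each higher Taylor coefficient solves a linear ordinary differential equation with $t$-independent coefficients, whose source depends on the lower Taylor coefficients. All of them therefore extend smoothly to $t=T_0$. By Borel's lemma there is a family $\hg(t)$ on a collar with the same Taylor series, such that $x^2\hg$ is smooth on the closed interval $[0,T_0]$. It satisfies $\del_t\hg+2E(\hg)=O(x^\infty)$.

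Put $u=g-\hg$ and $\mathcal E=E(g)-E(\hg)$. Then
\[
\del_tu=-2\mathcal E+O(x^\infty),\qquad (\del_t-\Delta_L^g+2m)\mathcal E=(\Delta_L^g-\Delta_L^{\hg})E(\hg)+O(x^\infty).
\]
Suppose that $u$ and all its derivatives are $O(x^j)$ uniformly on $[0,T_0)$. This is true for $j=0$. Since $E(\hg)=O(x)$, the right side of the second equation is $O(x^{j+1})$, with all derivatives.

The tensor $\mathcal E$ is bounded at the inner edge of the collar, and it is $O(x^\infty)$ on compact subintervals of $[0,T_0)$. Comparison of $|\mathcal E|$ with $Ce^{Ct}x^{j+1}$, followed by interior parabolic estimates, shows that $\mathcal E$ and its derivatives are uniformly $O(x^{j+1})$. By the first equation, so are $u$ and its derivatives. Thus $u=O(x^\infty)$ with all derivatives, and $x^2g$ extends smoothly to $T_0$ on the collar.

For a large compact domain $\Omega$, the difference $\RenV(g(t),h_0)-\Vol_{g(t)}\Omega$ is now smooth up to $T_0$. Since $\sigma\ge-C$, the positive function $e^{-Ct}\Vol_{g(t)}\Omega$ is nonincreasing, so it too has a finite limit.
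\end{proof}

\section{Convergent flows}\label{s6}

Let $m\ge2$, and let $g(t)$ be a convergent AH flow. We first find a gauge which is valid for all time. We then subtract a formal solution and show that the remainder is $O(x^\gamma)$ for every $\gamma<m$, uniformly in $t$. This is not enough to control the volume. The last step shows that the two components on which the volume depends decay faster.

\subsection{A global gauge}
The following lemma is a variant of the familiar convexity of the distance between harmonic maps \cite{SY}. It needs only negative Ricci curvature, because the maps are nearly isometric.

\begin{Lemma}\label{contract}
Let $(N,g_N)$ and $(N',g')$ be complete $n$-manifolds of bounded geometry, with $\Rc(g')\le-g'$. There is $\delta_0>0$, depending only on $n$ and the bounds for the curvature and injectivity radius of $g'$, with the following property. Let $\phi,\phi'\colon N\times I\to N'$ solve the harmonic map heat flow, with $\dist(\phi,\phi')\le\delta_0$ and $|\phi^*g'-g_N|\le\delta_0$. If $I$ is unbounded below, or if the maps agree at the initial time, then $\phi=\phi'$.
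\end{Lemma}

\begin{proof}
Put $\ell=\dist(\phi,\phi')$. At a given point let $c\colon[0,1]\to N'$ be the short geodesic from $\phi$ to $\phi'$. Let $J_i$ be the Jacobi fields along $c$ whose end values are the images of an orthonormal basis under $\dd\phi$ and $\dd\phi'$. The second variation formula gives
\[
(\Delta-\del_t)\tfrac12\ell^2=\sum_i\int_0^1\big(|J_i'|^2-\Rm(J_i,\dot c,\dot c,J_i)\big).
\]
Set $A^2=\sum_i\int_0^1|J_i'|^2$. The $J_i$ differ from a parallel orthonormal frame by $O(\delta_0+A)$. So the right side is at least
\[
A^2+\ell^2-C\ell^2(\delta_0+A+A^2)\ge\tfrac12\ell^2
\]
if $\delta_0$ is small. By the maximum principle, $e^t\sup_N\ell^2$ is nonincreasing.
\end{proof}

For a background metric $b$, the Ricci--DeTurck flow is
\begin{equation}\label{DT}
\del_t\tg=Q(\tg):=-2E(\tg)+\mathcal L_W\tg,\qquad W^k=\tg^{ij}\big(\Gamma(\tg)-\Gamma(b)\big)^k_{ij}.
\end{equation}

\begin{Proposition}\label{gauge}
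Let $t_0$ be large and $b=g(t_0)$. The solution of \eqref{DT} with $\tg(t_0)=b$ exists for all $t\ge t_0$ and has uniformly bounded derivatives of all orders. It converges uniformly to an Einstein metric $g_+$ isometric to $g_\infty$. Moreover, $\rho^2\tg$ is smooth on $\Mbar\times[t_0,\infty)$, and $\tg(t)=(\phi_t)_*g(t)$ for diffeomorphisms $\phi_t$ of $\Mbar$ fixing $\del M$ pointwise.
\end{Proposition}

\begin{proof}
\emph{Bounded geometry.} The maps
\[
\Psi_{s,t}=\psi_s\circ\psi_t^{-1}\colon(M,g(t))\to(M,g(s))
\]
have bi-Lipschitz constants tending to $1$ as $s,t\to\infty$. Compare $g(t)$ with one fixed late metric, and use $\sigma\ge-C$. This shows that the hypotheses of (P) hold at all points and all late times, with a fixed $r$. So the curvature is uniformly bounded. Its derivatives are then bounded as well, and the injectivity radius is bounded below.

For $t_i\to\infty$ and any points $z_i$, the pointed flows $(M,g(t_i+t'),z_i)$ subconverge smoothly \cite{Ha}. Since $|\del_t\psi_t|\to0$, the maps $\Psi_{t_i+t',t_i}$ converge to the identity. As their bi-Lipschitz constants tend to $1$, the limit flow is static. Hence $\sup_M|E|\to0$, and $\Rc(b)\le-b$ for large $t_0$.

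\emph{Existence for all time.} Fix a small $\delta>0$, independent of $t_0$ and much smaller than $\delta_0$. As long as $|\tg-b|\le\delta$, the solution of \eqref{DT} can be continued, and all its derivatives are bounded independently of $t$ and $t_0$ \cite{Shi,Si}. Let $\phi_t$ be the flow of $-W$ with $\phi_{t_0}=\mathrm{id}$. By uniqueness \cite{CZ}, $g(t)=\phi_t^*\tg(t)$. The maps $\phi_t\colon(M,g(t))\to(M,b)$ solve the harmonic map heat flow. Set
\[
\mu(z,t)=\dist_b\big(\phi_t(z),\Psi_{t_0,t}(z)\big)+|\tg(t)-b|_b(\phi_t(z)).
\]
This vanishes at $t_0$, and it is uniformly Lipschitz in $t$ while $\sup_M\mu\le\delta$. We claim that $\sup_M\mu<\delta$ for all time if $t_0$ is large.

Otherwise there are initial times $t_0=t_{0,i}\to\infty$, first times $t_i$ with $\sup_M\mu=\delta$, and points $z_i$ with $\mu(z_i,t_i)\ge\delta/2$. The differences $t_i-t_{0,i}$ are bounded below. Take pointed limits of the domains $(M,g(t_i+t'),z_i)$ and the targets $(M,b,\Psi_{t_0,t_i}(z_i))$. The limiting domain is static, and $\Psi_{t_0,t_i+t'}$ subconverges to an isometry $\iota$ independent of $t'$.

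The maps $\phi_{t_i+t'}$ are isometries between metrics with bounded derivatives, so they subconverge smoothly. Their limit is a harmonic map heat flow within distance $\delta$ of $\iota$. It is either ancient or starts at $\iota$. By Lemma~\ref{contract} it equals $\iota$. Thus $\mu(z_i,t_i)\to0$, a contradiction.

\emph{Convergence.} Now fix such a $t_0$. Take any $s_i,t_i\to\infty$ and any points $z_i$. Form the pointed limits of the flow about $(\Psi_{t_i,t_0}(z_i),t_i)$ and about $(\Psi_{s_i,t_0}(z_i),s_i)$. They are static, and the limit of $\Psi_{s_i,t_i}$ identifies them isometrically.

Under this identification, $\phi_{t_i+t'}$ and $\phi_{s_i+t'}$ subconverge to ancient harmonic map heat flows into the limit of $(M,b,z_i)$, at distance at most $2\delta$ from each other. By Lemma~\ref{contract} they coincide. Hence $|\tg(t_i)-\tg(s_i)|(z_i)\to0$. So $\tg(t)$ is uniformly Cauchy, and it converges, with all derivatives, to an Einstein metric $g_+$. The maps $\phi_t\circ\psi_t$ stay within $\delta$ of $\psi_{t_0}$, and so they subconverge to an isometry from $g_\infty$ to $g_+$.

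\emph{Smoothness at the boundary.} The flow \eqref{DT} preserves smooth conformal compactness for as long as it exists \cite{Ba,Am}. In our situation this can also be seen directly. Subtract the formal solution \eqref{DTode} below, truncated at any order $j$. The difference is bounded, vanishes initially, and solves a linear parabolic system with scalar principal part and source $O(x^{j+1})$. By the maximum principle it is $O(x^{j+1})$ on bounded time intervals, as are its derivatives. Consequently $W$ is a smooth vector field on $\Mbar$ vanishing on $\del M$, which gives the last assertion.
\end{proof}

In particular, $\RenV(g(t),h_0)=\RenV(\tg(t),h_0)$.

\subsection{The formal solution}
Let $x$ be the special defining function of $(b,h_0)$. The \emph{components} $(p,q,w)$ of a symmetric tensor $u$ are defined by
\[
x^2u=p\,\dd x^2+q\otimes\dd x+\dd x\otimes q+w,
\]
with $q$ and $w$ tangential. The linearization of $Q$ at $b$ is $\Delta_L-2m$. Up to terms with coefficients $O(x)$, this equals
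\[
Pu=\Delta u+2u-2(\tr_bu)b .
\]

Expand the components of $\tg-b$ as $\sum_{j\ge1}c_j(t)x^j$, where $c_j=(p_j,q_j,w_j)$. Put $\lambda_j=j(j-m)$. By \eqref{Pcomp},
\begin{equation}\label{DTode}
\del_tc_j=\big((\lambda_j-2m)p_j,\ (\lambda_j-m-1)q_j,\ \lambda_jw_j-2(\tr w_j)h_0\big)+G_j(c_1,\dots,c_{j-1}),
\end{equation}
where $G_j$ is a polynomial differential operator independent of $t$. For $j\le m$ all the eigenvalues of the linear part are negative, except for the eigenvalue $0$ on $\mathring w_m$. By induction, $c_1,\dots,c_{m-1}$ and $c_m'=c_m-(0,0,\mathring w_m)$ converge in $C^\infty(\del M)$ as $t\to\infty$. Their time derivatives are bounded, and so is $\del_t\mathring w_m$.

Let $\hg(t)-b$ have components $\sum_{j<m}c_jx^j+c_m'x^m$ near $\del M$, cut off in a small fixed collar. Then $\hg(t)$ is an AH metric, and $\rho^2\hg(t)$ converges in $C^\infty(\Mbar)$ to a metric $\rho^2\hg(\infty)$. By \eqref{DTode}, the error $f=Q(\hg)-\del_t\hg$ has components
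\begin{equation}\label{f}
(0,0,x^m\del_t\mathring w_m)+O(x^{m+1}),
\end{equation}
where the remainder is $x^{m+1}$ times a family bounded in $C^\infty$.

The difference $u=\tg-\hg$ vanishes at $t_0$. On bounded time intervals its components are $(0,0,x^m\mathring w_m)+O(x^{m+1})$. On a fixed collar $\{x\le x_0\}$ it solves
\begin{equation}\label{u}
\del_tu=Pu+\mathcal Au+f,\qquad \mathcal A=\int_0^1Q'(\hg+su)\,\dd s-P .
\end{equation}
Here $\mathcal A$ is a second order operator with scalar principal part. The $\ell$-th derivatives of its coefficients are bounded by $C_\ell\big(x+\sum_{i\le\ell+2}|\nabla^iu|\big)$.

Since $\tg(t)$ converges uniformly, $u\to0$ as $x\to0$, uniformly in $t$. By interpolation the same is true of all its derivatives, and therefore of the coefficients of $\mathcal A$.

\subsection{Uniform estimates}
We use the standard method of rescaling to a Liouville theorem.

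\begin{Lemma}\label{Liouville}
Let $m-1<\gamma<m$. On the upper half-space $\mathbb H^n$, any solution of $\del_tu=Pu$ for $t\le0$ with $|u|\le x^\gamma$ vanishes.
\end{Lemma}

\begin{proof}
We use the following principle. Suppose that $L=\Delta+\alpha_1D+\alpha_0$ has constant $\alpha_0,\alpha_1$ and satisfies $Lx^\lambda=-\varepsilon x^\lambda$ with $\varepsilon>0$. Then an ancient subsolution $F$ of $\del_t-L$ with $0\le F\le Cx^\lambda$ vanishes. Indeed, $e^{\varepsilon t}\sup x^{-\lambda}F$ is nonincreasing by the maximum principle.

By interior estimates, all derivatives of $u$ are $O(x^\gamma)$. By \eqref{trdiv} and Kato's inequality, the principle applies with $\lambda=\gamma$ to $|\tr u|$ and $|\Div u|$. So both vanish.

The equations are invariant under translation in $y$. It thus suffices to treat convolutions of $u$ in $y$ with test functions, and we may assume that $|\del_yq|\le Cx^\gamma$. By \eqref{divcomp},
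\[
(D-m-1)p=-x\sum_i\del_iq_i=O(x^{\gamma+1}).
\]
Since $x^{-m-1}p\to0$ as $x\to\infty$, integration from infinity gives $|p|\le Cx^{\gamma+1}$.

The system is now triangular. By \eqref{P00}, $\del_tp=(\Delta-4D+2m+4)p$. This operator multiplies $x^{\gamma+1}$ by $(\gamma-1)(\gamma-m-1)<0$, so $p=0$. By \eqref{P0i}, $\del_tq_i=(\Delta-2D+m+1)q_i$. This operator multiplies $x^\gamma$ by the same number, so $q=0$. Finally $\tr w=0$, so \eqref{Pcomp} gives $\del_tw_{ij}=\Delta w_{ij}$. As $\gamma(\gamma-m)<0$, we conclude that $w=0$.
\end{proof}

\begin{Proposition}\label{est}
For every $\gamma<m$ and $\ell\ge0$ there is a constant $C$ such that, near $\del M$ and for all $t\ge t_0$,
\begin{equation}\label{est1}
|\nabla^\ell u|\le Cx^\gamma .
\end{equation}
Moreover, the trace and the normal component of $u$ satisfy
\begin{equation}\label{est2}
|\tr_bu|+|p|\le Cx^{m+1/2}.
\end{equation}
\end{Proposition}

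\begin{proof}
We may assume that $\gamma>m-1$. Let $\Theta(T)$ be the maximum of $x^{-\gamma}|u|$ over $\{x\le x_0\}\times[t_0,T]$. It is finite and attained, since $u=O(x^m)$ on bounded time intervals.

Suppose that $\Theta$ is unbounded. Choose points $(x_i,y_i,t_i)$ at which $x^{-\gamma}|u|=\Theta(t_i)\to\infty$. Then $t_i\to\infty$, and $x_i\to0$ because $u$ is bounded. Take normal coordinates for $h_0$ centred at $y_i$, dilate $(x,y)$ by $1/x_i$, and translate $t_i$ to $0$. The metric $b$ converges to the hyperbolic metric on the upper half-space.

In the new coordinates, the tensors $u/(x_i^\gamma\Theta(t_i))$ are bounded by $x^\gamma$ for $t\le0$ and have norm $1$ at the point $(1,0,0)$. In \eqref{u}, the coefficients of $\mathcal A$ tend to zero locally smoothly. So does the rescaled source, by \eqref{f}. Interior estimates give a nonzero limit, which contradicts Lemma~\ref{Liouville}. Thus $\Theta$ is bounded, and interior estimates for \eqref{u} give \eqref{est1}.

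Now take $\gamma=m-\frac12$ and $\kappa=m+\frac12$. Since $\gamma\ge1$, estimate \eqref{est1} shows that $\mathcal Au$ and its derivatives are $O(x^\kappa)$. By \eqref{f}, the trace, divergence and normal component of $f$ are $O(x^{m+1})$. Put $\zeta=\tr_bu$ and $\beta=\Div_bu$. The identities \eqref{trdiv} and \eqref{P00} hold for $b$ with errors $O(x^\kappa)$. Hence, uniformly in $t$,
\begin{align*}
(\del_t-\Delta+2m)\zeta&=O(x^\kappa),\\
(\del_t-\Delta+m)\beta&=O(x^\kappa),\\
(\del_t-\Delta+4D-2m-4)p&=4\beta(D)-4\zeta+O(x^\kappa).
\end{align*}
The corresponding scalar operators multiply $x^\kappa$, up to $O(x^{\kappa+1})$, by
\[
2m-\tfrac\kappa2,\qquad m-\tfrac\kappa2,\qquad (\kappa-2)(m+2-\kappa).
\]
All three numbers are positive. On a smaller fixed collar, $Cx^\kappa$ is therefore a barrier for $|\zeta|$, for $|\beta|$, and then for $|p|$. The comparison principle applies because these quantities vanish at $t_0$, are bounded at the inner edge of the collar, and are $O(x^{m+1})$ on bounded time intervals. This proves \eqref{est2}.
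\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
By \eqref{est1}, coordinate derivatives of $x^2u$ of order $\ell$ are $O(x^{\gamma-\ell})$. So $\rho^2\tg(t)$ is bounded in $C^{m-1,\alpha}(\Mbar)$ for every $\alpha<1$. Since it converges uniformly, it converges in each of these spaces. The estimates of Proposition~\ref{est} also hold at $t=\infty$, with $\tg(\infty)=g_+$.

Let $\hat x_t$ be the special defining function of $(\hg(t),h_0)$, for $t_0\le t\le\infty$. These functions converge smoothly on a fixed collar as $t\to\infty$. Therefore
\[
\RenV(\hg(t),h_0)\to\RenV(\hg(\infty),h_0),
\]
and $\dd\log\hat x_t=\dd x/x+O(x)$ uniformly in $t$. Apply Proposition~\ref{est} with $\gamma=m-\frac12$, noting that $2\gamma\ge m+\frac12$. Uniformly for $t_0\le t\le\infty$ we obtain
\begin{align*}
|\dd\log\hat x_t|^2_{\tg(t)}&=1-p+O(x|u|+|u|^2)=1+O(x^{m+1/2}),\\
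\dd V_{\tg(t)}/\dd V_{\hg(t)}&=1+\tfrac12\tr_bu+O(x|u|+|u|^2)=1+O(x^{m+1/2}).
\end{align*}
The first line says that $\hat x_t$ is adapted to $(\tg(t),h_0)$. By Lemma~\ref{adapted} and the second line, the renormalized volume of $\tg(t)$ exists also at $t=\infty$, and
\[
\RenV(\tg(t),h_0)=\RenV(\hg(t),h_0)+\int_M\big(\dd V_{\tg(t)}-\dd V_{\hg(t)}\big),\qquad t_0\le t\le\infty .
\]
Near $\del M$ the integrand is bounded by $Cx^{-1/2}\,\dd x\,\dd V_{h_0}$, independently of $t$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(c)]
Let $g_H$ be the hyperbolic metric on the ball, so that $h=(1-x^2/4)^2h_0$ with $h_0$ round. Define $g^0$ by adding $\varepsilon x^mw$ to $h$ near the boundary and cutting off, where $w\ne0$ is trace-free. This metric is VR if $n$ is even.

The difference $g^0-g_H$ is small in both $L^\infty$ and $L^2$. For $n\ge4$, the stability theorem of \cite{SSS} states that the Ricci--DeTurck flow of such a metric, with background $g_H$, converges to $g_H$ exponentially in every $C^k$ norm. So $E(g(t))$ and the Weyl tensor of $g(t)$ decay exponentially in the supremum norm. In particular the flow converges, with $\psi_t=\mathrm{id}$.

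By \eqref{ode}, the coefficients $h_1,\dots,h_m$ are constant in $t$. At every time, the Weyl tensor of $\dd x^2+h$ therefore satisfies
\[
\mathrm{Weyl}(\del_x,\cdot,\del_x,\cdot)=\pm\frac{m(m-1)(n-3)}{2(n-2)}\,\varepsilon x^{m-2}w+O(x^{m-1}).
\]
Suppose that $\rho^2(\phi_t)_*g(t)$ converged to a metric in $C^m(\Mbar)$. The limit would be conformally flat, so the Weyl tensors would tend to zero in $C^{m-2}(\Mbar)$. The conformal factors relating the boundary metrics to $h_0$ would stay bounded above and below. This contradicts the displayed formula.
\end{proof}

\appendix
\section{Computations on hyperbolic space}\label{app}

On $\mathbb H^n$, with metric $x^{-2}(\dd x^2+|\dd y|^2)$, use the orthonormal frame $e_0=D$, $e_i=x\del_i$. Then
\[
\nabla_{e_0}e_0=\nabla_{e_0}e_i=0,\qquad \nabla_{e_i}e_0=-e_i,\qquad \nabla_{e_i}e_j=\delta_{ij}e_0,
\]
and $\Delta=D^2-mD+x^2\sum_i\del_i^2$ on functions. For a symmetric tensor $u$ with components $(p,q,w)$,
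\begin{align*}
(\nabla_ku)_{00}&=e_kp+2q_k,\\
(\nabla_ku)_{0i}&=e_kq_i+w_{ki}-\delta_{ki}p,\\
(\nabla_ku)_{ij}&=e_kw_{ij}-\delta_{ki}q_j-\delta_{kj}q_i .
\end{align*}
We sum over repeated indices. The trace $\zeta=p+\tr w$ and the divergence $\beta=\Div u$ satisfy
\begin{equation}\label{divcomp}
\beta_0=(D-m-1)p+e_kq_k+\zeta,\qquad \beta_i=(D-m-1)q_i+e_kw_{ki}.
\end{equation}
Differentiating once more gives the components of $Pu=\Delta u+2u-2\zeta g$:
\begin{equation}\label{Pcomp}
\begin{aligned}
(Pu)_{00}&=(\Delta-2m)p+4e_kq_k,\\
(Pu)_{0i}&=(\Delta-m-1)q_i+2e_kw_{ki}-2e_ip,\\
(Pu)_{ij}&=\Delta w_{ij}-2(\tr w)\delta_{ij}-2(e_iq_j+e_jq_i).
\end{aligned}
\end{equation}
Use \eqref{divcomp} to eliminate $e_kq_k$ and $e_kw_{ki}$. This yields
\begin{align}
(Pu)_{00}&=(\Delta-4D+2m+4)p+4\beta_0-4\zeta,\label{P00}\\
(Pu)_{0i}&=(\Delta-2D+m+1)q_i+2\beta_i-2e_ip.\label{P0i}
\end{align}
On $\mathbb H^n$ we have $P=\Delta_L-2m$, and on any Einstein manifold $\Div\Delta_L=(\Delta-\Rc)\Div$. Hence
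\begin{equation}\label{trdiv}
\tr Pu=(\Delta-2m)\zeta,\qquad \Div Pu=(\Delta-m)\beta .
\end{equation}

Now let $b$ be any AH metric in normal form. Its curvature tensor and the tensor $\nabla e_0$ differ from their hyperbolic expressions by $O(x)$, together with all derivatives. The identities \eqref{P00} and \eqref{trdiv} depend only on these tensors. They therefore hold for $b$ with errors $O(x)(|u|+|\nabla u|)$.

If the components of $u$ are $x^j$ times smooth tensors, then the terms in \eqref{Pcomp} containing tangential derivatives are $O(x^{j+1})$. So are the errors caused by replacing the hyperbolic metric with $b$. What remains is the linear part of \eqref{DTode}.

\end{document}
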